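\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
{\theoremstyle{definition}
\newtheorem{Definition}[Theorem]{Definition}
\newtheorem{Remark}[Theorem]{Remark}}
\numberwithin{equation}{section}
\allowdisplaybreaks

\title{Invariant Ideals for the Hermite and Laguerre Operators\\ of Calogero--Moser--Sutherland Type: a Short Proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of the theorem of Desrosiers and Halln\"as that classifies the ideals in the ring of symmetric functions preserved by all eigenoperators of the Hermite, respectively Laguerre, symmetric functions. One commutator shows that such an ideal is graded, and therefore spanned by Jack's symmetric functions. The classification is then read off from the rule for multiplying a Jack function by $p_1$. We also obtain the classification for non-generic parameters, and show that for generic parameters invariance under the second-order operator alone is sufficient.

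\medskip\noindent
\emph{Mathematics Subject Classification:} 05E05; 81R12
\end{abstract}

\tableofcontents

\section{Introduction}

The aim of this paper is to determine, by elementary means, the ideals in the ring of symmetric functions $\Lambda$ that are invariant under the quantum integrals of two infinite-dimensional operators of Calogero--Moser--Sutherland (CMS) type.

These operators, $\mathcal L^H$ and $\mathcal L^L$, depend on the Jack parameter $\alpha$ and on a parameter $p_0$ that stands in for the number of variables; $\mathcal L^L$ has a further parameter $a$. Desrosiers and Halln\"as \cite{DH12} studied their eigenfunctions, the Hermite and Laguerre symmetric functions $H_\lambda$ and $L_\lambda$, together with commuting families of eigenoperators $\mathcal L^H_f$ and $\mathcal L^L_f$. They found all ideals invariant under either family \cite[Theorems~4.22 and~5.11]{DH12}. The result matters because deformed CMS operators arise on the corresponding quotient rings.

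Their proof describes multiplication by every elementary symmetric function in the bases $H_\lambda$ and $L_\lambda$. It starts from van Diejen's Pieri formulae for the Jacobi polynomials of type $BC_n$ \cite{vD99} and Opdam's evaluation formula \cite{Op89}, lifts them to $\Lambda$ following Sergeev and Veselov \cite{SV09}, and then performs two limit transitions.

We avoid all of these steps by changing the basis. The functions $H_\lambda$ and $L_\lambda$ are not homogeneous, but an invariant ideal always is. It therefore contains the top component of each of its elements, and the top component of $H_\lambda$ or $L_\lambda$ is the Jack function $P_\lambda$. In the Jack basis it is enough to add or remove one box at a time.

\subsection{Description of main results}

1.~In Theorem~\ref{MainThm} we prove the classification of Desrosiers and Halln\"as. In the Hermite case there is a non-trivial invariant ideal precisely when $p_0=n-\alpha m$ with $n,m\in\mathbb N_0$. In the Laguerre case the values $p_0=n+1-\alpha(m+a+1)$ are allowed as well. The ideal is unique, and it is spanned by the $H_\lambda$, respectively $L_\lambda$, with $(n+1,m+1)\in\lambda$.

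The proof occupies Sections~\ref{SymSec} and~\ref{HLSec}, and treats the two cases together. Its only outside inputs are the textbook properties (J1)--(J3) of Jack's symmetric functions, none of which involves $p_0$ or $a$. No result of \cite{DH12} is used.

2.~The same argument applies when $\alpha$ and $a$ take special values, for instance when $\alpha$ is a positive rational number. Uniqueness may then fail, and Theorem~\ref{SpecialThm} lists all invariant ideals.

3.~For generic $\alpha$ and $a$, an ideal preserved by the single operator $\mathcal L^H$ or $\mathcal L^L$ is preserved by the whole commuting family; see Theorem~\ref{OneOpThm}. Items~2 and~3 are supplements, and are not needed for item~1.

\subsection{Notes}

The individual tools below are known. The exponential formula \eqref{FDef} goes back to Lassalle \cite{Las91} and Baker and Forrester \cite{BF97}; see Feigin, Halln\"as and Veselov \cite{FHV21} for the corresponding conjugation of quantum integrals. In the Hermite case, the commutator in Lemma~\ref{GradedLemma} comes from the familiar $\mathfrak{sl}_2$-triple of the rational Calogero--Moser system; see Heckman \cite{Hec91}.

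The formulae in Lemmas~\ref{RelLemma} and~\ref{ActionLemma} and in the appendix are also known, and most of them appear in some form in \cite[Appendix~B]{DH12}. We derive them from the definitions. The device of taking commutators with the Laplace--Beltrami operator can be found in Lassalle \cite{Las08}. Box operators weighted by contents are known as Kerov's operators; see Petrov \cite{Pet13}.

Ideals spanned by Jack functions were studied by Feigin, Jimbo, Miwa and Mukhin \cite{FJMM02}, who also reduce invariance to a few operators by means of commutators, and by Sergeev and Veselov \cite[Section~7]{SV05}. The descent to a minimal partition in the proof of Theorem~\ref{MainThm} is modelled on the uniqueness argument in \cite{DH12}. Theorem~\ref{SpecialThm} resembles Griffeth's description of the submodules of certain standard modules for rational Cherednik algebras \cite{Gri10}.

What we add is the reduction to the Jack basis in Lemmas~\ref{GradedLemma} and~\ref{ReductionLemma}, which makes the Hermite, Laguerre and Jacobi Pieri formulae unnecessary, and the supplements in Section~\ref{FurtherSec}. We are not aware of an earlier proof along these lines.

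\subsection{Notation and conventions}

We write $\mathbb N=\{1,2,\ldots\}$ and $\mathbb N_0=\mathbb N\cup\{0\}$. Throughout, $K$ is a field of characteristic zero and $\alpha,a,p_0\in K$, where $\alpha$ is neither zero nor a negative rational number. We say that the parameters are \emph{generic} if
\begin{gather}\label{generic}
\alpha\notin\mathbb Q\qquad\text{and, in the Laguerre case,}\qquad \alpha a\notin\mathbb Z+\alpha\mathbb Z.
\end{gather}
This places no condition on $p_0$. It holds in the setting of \cite{DH12}, where $\alpha$ and $a$ are indeterminates and $K$ is $\mathbb Q(\alpha)$ or $\mathbb Q(a,\alpha)$. An ideal is \emph{non-trivial} if it is neither zero nor the whole ring.

\section{Symmetric functions}\label{SymSec}

In this section we state the facts about Jack's symmetric functions that we take from the literature, and compute the action of two lowering operators on them.

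\subsection{Partitions}

We identify a partition $\lambda$ with its diagram, the set of boxes $s=(i,j)\in\mathbb N^2$ with $j\leq\lambda_i$. The symbols $\lambda+s$ and $\lambda-s$ denote the result of adding and removing a box, and are used only when that result is a partition. A removable box is called a \emph{corner}. Every box of a diagram lies weakly above and weakly to the left of a corner. Hence
\begin{gather}\label{corners}
\text{if all corners of $\kappa$ belong to $\mu$, then $\kappa\subseteq\mu$.}
\end{gather}
The \emph{content} of $s=(i,j)$ is
\begin{gather*}
c(s)=\alpha(j-1)-(i-1).
\end{gather*}
If $\alpha\notin\mathbb Q$, then distinct boxes have distinct contents.

The algebra $\Lambda_\alpha$ of shifted symmetric functions is the unital $K$-algebra of functions on partitions generated by
\begin{gather*}
\pi_r(\lambda)=\sum_{i\geq1}\big((\lambda_i-i/\alpha)^r-(-i/\alpha)^r\big),\qquad r\in\mathbb N.
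\end{gather*}
It separates partitions. Indeed, if all $\pi_r$ agree at $\lambda$ and $\mu$, then for large $N$ the lists $(\lambda_i-i/\alpha)_{i\leq N}$ and $(\mu_i-i/\alpha)_{i\leq N}$ have the same power sums, so they agree up to order. If $\alpha\notin\mathbb Q$, then $\lambda_i-i/\alpha=\mu_j-j/\alpha$ forces $i=j$. If $\alpha$ is a positive rational number, then both lists are strictly decreasing. Either way, $\lambda=\mu$.

\subsection{Jack's symmetric functions}

Let $\Lambda=K[p_1,p_2,\ldots]$, graded by $\deg p_r=r$, and put $\partial_r=r\,\partial/\partial p_r$. An element of $\Lambda$ is identified with the operator of multiplication by it. The Laplace--Beltrami operator is
\begin{gather*}
\Delta=\frac\alpha2\sum_{r,q\geq1}p_{r+q}\partial_r\partial_q+\frac12\sum_{r,q\geq1}p_rp_q\partial_{r+q}+\frac{\alpha-1}2\sum_{r\geq1}(r-1)p_r\partial_r.
\end{gather*}
We need three properties of the monic Jack symmetric functions $P_\lambda$.
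\begin{enumerate}
\item[(J1)] $P_\lambda$ is homogeneous of degree $|\lambda|$. The $P_\lambda$ form an orthogonal basis of $\Lambda$ for the non-degenerate form $\langle p_\lambda,p_\mu\rangle=\delta_{\lambda\mu}z_\lambda\alpha^{\ell(\lambda)}$, under which $p_1$ is adjoint to $\alpha\partial_1$ \cite[Section~VI.10]{Mac95}.
\item[(J2)] $\Delta P_\lambda=\big(\sum_{s\in\lambda}c(s)\big)P_\lambda$; see \cite[Theorem~3.1]{Sta89} or \cite[Section~VI.4, Example~3]{Mac95}.
\item[(J3)] $p_1P_\lambda=\sum_s u_{\lambda,s}P_{\lambda+s}$, where the sum runs over all boxes that can be added to $\lambda$ and every $u_{\lambda,s}$ is non-zero; see \cite[Theorem~6.1]{Sta89} or \cite[VI\,(6.24) and Section~VI.10]{Mac95}.
\end{enumerate}
The references work over $\mathbb Q(\alpha)$. The statements specialise to all values of $\alpha$ that we allow, because $P_\lambda$ has no poles there and $u_{\lambda,s}$ is a product of ratios of numbers $\alpha k+l$ with $(k,l)\in\mathbb N_0^2\setminus\{(0,0)\}$.

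Taking adjoints in (J3), we get
\begin{gather}\label{down}
\partial_1P_\lambda=\sum_s v_{\lambda,s}P_{\lambda-s},\qquad v_{\lambda,s}\neq0,
\end{gather}
where the sum runs over the corners of $\lambda$.

\subsection{CMS operators on the symmetric functions}

Recall that $p_0$ is a scalar. Put $T_N=\sum_{m=0}^N(p_{N-m}p_m-p_N)$ for $N\geq0$, and $p_{-1}=T_{-1}=0$. For $\ell,k\in\mathbb N_0$, the operators of \cite[Section~2.4]{DH12} are
\begin{gather*}
E^\ell=\sum_{r\geq1}p_{r+\ell-1}\partial_r,\qquad
D^k=\sum_{r,q\geq1}p_{r+q+k-2}\partial_r\partial_q+\sum_{r\geq1}\big((r-1)p_{r+k-2}+\alpha^{-1}T_{r+k-2}\big)\partial_r.
\end{gather*}
The superscripts are labels, not powers. These operators are homogeneous of degrees $\ell-1$ and $k-2$. Each $E^\ell$ is a derivation, and $E^1$ multiplies a homogeneous element by its degree.

\begin{Lemma}\label{RelLemma}
For $r\in\mathbb N$ and $\ell,k\in\mathbb N_0$,
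\begin{subequations}
\begin{gather}
[E^\ell,p_r]=rp_{r+\ell-1},\qquad [D^k,p_r]=2rE^{r+k-1}+D^k(p_r),\label{relp}\\
\tfrac\alpha2D^2=\Delta+(p_0-1)E^1,\qquad [\Delta,p_1]=\alpha E^2,\qquad [\partial_1,\Delta]=E^0-p_0\partial_1,\label{relDelta}\\
[E^0,D^{k+1}]=(k+1)D^k.\label{relE0}
\end{gather}
\end{subequations}
\end{Lemma}

\begin{proof}
The relations \eqref{relp} follow from $[\partial_q,p_r]=r\delta_{qr}$. The first relation in \eqref{relDelta} follows from $T_r=\sum_{m=1}^{r-1}p_{r-m}p_m+(2p_0-r-1)p_r$. For the other two, note that $\partial_1$ occurs only in the first sum defining $\Delta$, and $p_1$ only in the second.

For \eqref{relE0} we use $[E^0,\partial_r]=-r\partial_{r+1}$ and
\begin{gather*}
E^0(T_N)=\sum_{m=0}^{N-1}\big((N-m)+(m+1)\big)p_{N-1-m}p_m-(N+1)Np_{N-1}=(N+1)T_{N-1}.
\end{gather*}
By the Leibniz rule, the coefficient of $\partial_r\partial_q$ in $[E^0,D^{k+1}]$ is $p_{r+q+k-2}$ times
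\begin{gather*}
(r+q+k-1)-(r-1)-(q-1)=k+1,
\end{gather*}
and the coefficient of $\partial_r$ is
\begin{gather*}
\big((r+k-1)-(r-2)\big)(r-1)p_{r+k-2}+\big((r+k)-(r-1)\big)\alpha^{-1}T_{r+k-2}.
\end{gather*}
Both are $k+1$ times the corresponding coefficient of $D^k$.
\end{proof}

\begin{Lemma}\label{ActionLemma}
With sums over the corners of $\lambda$,
\begin{gather*}
E^0P_\lambda=\sum_s\big(p_0+c(s)\big)v_{\lambda,s}P_{\lambda-s},\\
\alpha D^1P_\lambda=\sum_s\big(p_0+c(s)\big)\big(p_0+c(s)-1\big)v_{\lambda,s}P_{\lambda-s}.
\end{gather*}
\end{Lemma}

\begin{proof}
Suppose that $BP_\lambda=\sum_sb_{\lambda,s}P_{\lambda-s}$ for all $\lambda$. Then $[B,E^1]=B$, and (J2) gives $[B,\Delta]P_\lambda=\sum_sc(s)b_{\lambda,s}P_{\lambda-s}$. By Lemma~\ref{RelLemma},
\begin{gather*}
E^0=p_0\partial_1+[\partial_1,\Delta],\qquad \alpha D^1=[E^0,\Delta+(p_0-1)E^1].
\end{gather*}
Apply the observation first to $B=\partial_1$, using \eqref{down}, and then to $B=E^0$.
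\end{proof}

\section{Hermite and Laguerre symmetric functions}\label{HLSec}

We now prove the classification. The two operators in question are
\begin{gather*}
\mathcal L^H=D^0-2E^1,\qquad \mathcal L^L=D^1+(a+1)E^0-E^1.
\end{gather*}
Writing $\bullet$ for $H$ or $L$, we have $\mathcal L^\bullet=A-dE^1$, where $A$ is homogeneous of degree $-d$. To each case we also attach a function $\phi$ on boxes:
\begin{gather*}
\begin{array}{llll}
\text{Hermite:} & A=D^0, & d=2, & \phi(s)=p_0+c(s),\\[1mm]
\text{Laguerre:} & A=D^1+(a+1)E^0, & d=1, & \phi(s)=\big(p_0+c(s)\big)\big(p_0+c(s)-1+\alpha(a+1)\big).
\end{array}
\end{gather*}
Let $Z$ be the set of boxes at which $\phi$ vanishes.

\subsection{Eigenfunctions and eigenoperators}

Put $X=-A/d^2$. Since $X$ lowers degrees, $e^{X}$ and $e^{-X}$ are well-defined, mutually inverse operators on $\Lambda$. From $[X,E^1]=dX$ we get $e^XE^1e^{-X}=E^1+dX=-\mathcal L^\bullet/d$. Hence
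\begin{gather}\label{FDef}
F_\lambda=e^XP_\lambda
\end{gather}
satisfies $\mathcal L^\bullet F_\lambda=-d|\lambda|F_\lambda$. This eigenvalue does not occur in degrees below $|\lambda|$, so $F_\lambda$ is the only eigenfunction with top component $P_\lambda$. It is therefore the Hermite symmetric function $H_\lambda$, respectively the Laguerre symmetric function $L_\lambda$, of \cite[Definitions~4.1 and~5.1]{DH12}, with $\nu=1$ as in their theorems. It depends polynomially on $p_0$.

For $f\in\Lambda_\alpha$, define $\mathcal L_f$ by $\mathcal L_fP_\lambda=f(\lambda)P_\lambda$. The operator that multiplies each $F_\lambda$ by $f(\lambda)$ is
\begin{gather}\label{LfDef}
\mathcal L^\bullet_f=e^X\mathcal L_fe^{-X}=\mathcal L_f+[X,\mathcal L_f]+\frac1{2!}[X,[X,\mathcal L_f]]+\cdots.
\end{gather}
Since $\mathcal L_{\pi_1}=E^1$, we have $\mathcal L^\bullet_{\pi_1}=-\mathcal L^\bullet/d$.

\begin{Definition}
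An ideal $I\subseteq\Lambda$ is \emph{invariant} if $\mathcal L^\bullet_fI\subseteq I$ for all $f\in\Lambda_\alpha$.
\end{Definition}

\begin{Remark}
In \cite{DH12} the operators $\mathcal L^\bullet_f$ are written as the series \eqref{LfDef} cut off after $\deg f$ commutators, and are shown to multiply $F_\lambda$ by $f(\lambda)$. They thus agree with \eqref{LfDef}. We do not rely on this agreement: the proofs below are valid word for word for the truncated series.
\end{Remark}

\subsection{Reduction to Jack's symmetric functions}

The following lemma is the key step.

\begin{Lemma}\label{GradedLemma}
If $I$ is an ideal and $\mathcal L^\bullet I\subseteq I$, then $I$ is graded and $AI\subseteq I$.
\end{Lemma}

\begin{proof}
The operator $\mathcal L^\bullet$ differs from $D^{2-d}$ by a derivation, so \eqref{relp} gives
\begin{gather*}
[\mathcal L^\bullet,p_d]=2dE^1+\mathcal L^\bullet(p_d).
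\end{gather*}
The left-hand side preserves $I$, and so does multiplication by $\mathcal L^\bullet(p_d)$. Hence $E^1I\subseteq I$, which means that $I$ is graded. It follows that $A=\mathcal L^\bullet+dE^1$ preserves $I$.
\end{proof}

For a set $S$ of partitions, let $V_S$ be the linear span of the $P_\lambda$ with $\lambda\in S$.

\begin{Lemma}\label{ReductionLemma}
An ideal $I$ is invariant if and only if $AI\subseteq I$ and $I=V_S$ for some $S$. In that case $I$ is also spanned by the $F_\lambda$ with $\lambda\in S$.
\end{Lemma}

\begin{proof}
Let $I$ be invariant. Then Lemma~\ref{GradedLemma} applies, so $I$ is graded and $AI\subseteq I$. If $g\in I$ is homogeneous, then by \eqref{LfDef} the element $\mathcal L_fg$ is a homogeneous component of $\mathcal L^\bullet_fg$, and so it lies in $I$. Thus every $\mathcal L_f$ preserves $I$. Given $g\in I$ and a function $P_\lambda$ occurring in its Jack expansion, choose $f\in\Lambda_\alpha$ that equals $1$ at $\lambda$ and vanishes at the finitely many other partitions in the expansion. This is possible because the algebra $\Lambda_\alpha$ separates partitions. Applying $\mathcal L_f$ to $g$ shows that $P_\lambda\in I$. Hence $I=V_S$ for some $S$.

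Conversely, if $I=V_S$ and $AI\subseteq I$, then $\mathcal L_f$ and $X$ preserve $I$, and hence so does $\mathcal L^\bullet_f$. Moreover, $e^{X}$ and $e^{-X}$ preserve $I$. Therefore $I=e^XV_S$, which is the last assertion.
\end{proof}

\subsection{Invariant ideals}

It remains to decide which sets $S$ occur.

\begin{Lemma}\label{BoxLemma}
The space $V_S$ is an invariant ideal if and only if every $\lambda\in S$ satisfies the following conditions:
\begin{enumerate}\itemsep=0pt
\item[\rm(C1)] $\lambda+s\in S$ for every box $s$ that can be added to $\lambda$;
\item[\rm(C2)] $\lambda-s\in S$ for every corner $s$ of $\lambda$ that is not in $Z$.
\end{enumerate}
\end{Lemma}

\begin{proof}
By (J2) and \eqref{relDelta}, both $\Delta$ and $D^2$ preserve $V_S$. By (J3), condition (C1) holds if and only if $p_1$ preserves $V_S$. In that case $V_S$ is preserved by $E^2=\alpha^{-1}[\Delta,p_1]$, and inductively by every $p_{r+1}=r^{-1}[E^2,p_r]$. So (C1) holds if and only if $V_S$ is an ideal.

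Assume that this is so. By Lemma~\ref{ReductionLemma}, we have to show that (C2) is equivalent to $AV_S\subseteq V_S$. Put $B=E^0$ in the Hermite case and $B=\alpha A$ in the Laguerre case. Lemma~\ref{ActionLemma} gives
\begin{gather}\label{Baction}
BP_\lambda=\sum_s\phi(s)v_{\lambda,s}P_{\lambda-s},
\end{gather}
so (C2) is equivalent to $BV_S\subseteq V_S$. This settles the Laguerre case. In the Hermite case $D^0(p_1)=0$, and \eqref{relp} and \eqref{relE0} give
\begin{gather*}
2E^0=[D^0,p_1],\qquad 2D^0=[E^0,[E^0,D^2]].
\end{gather*}
Hence $D^0$ preserves the ideal $V_S$ if and only if $E^0$ does.
\end{proof}

We can now prove the theorem of Desrosiers and Halln\"as.

\begin{Theorem}\label{MainThm}
Let the parameters be generic, and let $p_0\in K$ be arbitrary.
\begin{enumerate}
\item[\rm(i)] There is a non-trivial ideal in $\Lambda$ invariant under all $\mathcal L^H_f$, $f\in\Lambda_\alpha$, if and only if
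\begin{gather*}
p_0=n-\alpha m\qquad\text{for some } n,m\in\mathbb N_0.
\end{gather*}
\item[\rm(ii)] There is a non-trivial ideal in $\Lambda$ invariant under all $\mathcal L^L_f$, $f\in\Lambda_\alpha$, if and only if
\begin{gather*}
p_0=n-\alpha m\qquad\text{or}\qquad p_0=n+1-\alpha(m+a+1)\qquad\text{for some } n,m\in\mathbb N_0.
\end{gather*}
\end{enumerate}
When it exists, the ideal is unique. It is spanned by the $H_\lambda$, respectively the $L_\lambda$, with $(n+1,m+1)\in\lambda$, and also by the $P_\lambda$ with the same labels.
\end{Theorem}

\begin{proof}
The box $(n+1,m+1)$ has content $\alpha m-n$. It therefore belongs to $Z$ exactly when $p_0$ has one of the stated forms. By \eqref{generic}, $Z$ has at most one element.

Let $I$ be a non-trivial invariant ideal. Then $I=V_S$, where $S$ satisfies (C1) and (C2). The set $S$ is non-empty, and it does not contain the empty partition because $1\notin I$. Let $\kappa$ be an element of $S$ that is minimal under inclusion. It has at least one corner, and by (C2) all its corners lie in $Z$. Hence $Z$ consists of one box $s=(n+1,m+1)$, and $\kappa$ is the rectangle with corner $s$. This rectangle is thus the only minimal element of $S$, and (C1) gives
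\begin{gather*}
S=\{\lambda: s\in\lambda\}.
\end{gather*}

Conversely, if $Z=\{s\}$, then this set satisfies (C1) and (C2), so $V_S$ is a non-trivial invariant ideal. By Lemma~\ref{ReductionLemma} it is spanned by the $F_\lambda$ with $s\in\lambda$.
\end{proof}

\begin{Remark}
The statements in \cite{DH12} are made for non-zero $p_0$. With our meaning of non-trivial, $p_0=0$ is no exception. It is the case $n=m=0$ of the first family, and the ideal is $(p_1,p_2,\ldots)$.
\end{Remark}

\section{Special parameters and the second-order operator}\label{FurtherSec}

This section contains two supplements to Theorem~\ref{MainThm}. For a box $s$, let $I_s$ be the span of the $P_\lambda$ with $s\in\lambda$.

\subsection{Special parameter values}

None of the lemmas above uses \eqref{generic}. Without that assumption, the only change is that $Z$ can have several elements.

\begin{Theorem}\label{SpecialThm}
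Let $\alpha$ be neither zero nor a negative rational number, and let $a$ and $p_0$ be arbitrary. The invariant ideals are exactly the sums of ideals of the form $\bigcap_{s\in Y}I_s$, with $Y$ a finite subset of $Z$. Here the empty sum is $0$ and the empty intersection is $\Lambda$.
\end{Theorem}

\begin{proof}
For finite $Y\subseteq Z$, the set $S_Y=\{\mu:Y\subseteq\mu\}$ satisfies (C1) and (C2), and so does any union of such sets. Conversely, let $S$ satisfy (C1) and (C2), and let $\lambda\in S$. Remove corners outside $Z$ from $\lambda$, one at a time, for as long as possible. This produces $\kappa\in S$ with all its corners in $\lambda\cap Z$. By \eqref{corners}, every $\mu\in S_{\lambda\cap Z}$ contains $\kappa$, and hence lies in $S$ by (C1). Thus $S=\bigcup_{\lambda\in S}S_{\lambda\cap Z}$.
\end{proof}

For example, consider the Hermite case with $\alpha=k/l$, where $k,l\in\mathbb N$ are coprime. If $Z$ is non-empty, then it consists of boxes $s_j=s_0+j(k,l)$, $j\in\mathbb N_0$. The non-trivial invariant ideals then form an infinite chain $I_{s_0}\supsetneq I_{s_1}\supsetneq\cdots$.

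\subsection{Invariance under one operator}

We shall need two further relations, which are verified in Appendix~\ref{App}:
\begin{gather}\label{relE2}
[E^0,E^2]=2E^1,\qquad [E^2,D^k]=(k-4)D^{k+1}+2\left(\frac{p_0-1}\alpha-1\right)E^k.
\end{gather}

\begin{Theorem}\label{OneOpThm}
Let the parameters be generic. Then every ideal $I$ with $\mathcal L^\bullet I\subseteq I$ is invariant. Consequently, the ideals in Theorem~{\rm\ref{MainThm}} are the only non-trivial ideals for which $\mathcal L^\bullet$ descends to $\Lambda/I$.
\end{Theorem}

\begin{proof}
Let $\mathcal R$ be the algebra of all linear operators that preserve $I$. It contains $\Lambda$, and by Lemma~\ref{GradedLemma} it contains $E^1$ and $A$. Since $[A,p_r]=2rE^{r+1-d}+A(p_r)$, it contains $E^2$, and in the Hermite case also $E^0$. In particular, the operator $B$ in \eqref{Baction} lies in $\mathcal R$.

In the Hermite case, \eqref{relE2} for $k=0$ and then $k=1$ shows that $D^1,D^2\in\mathcal R$. In the Laguerre case it shows that $[E^2,A]+3D^2$ is a multiple of $E^1$, so again $D^2\in\mathcal R$. Hence $\Delta\in\mathcal R$. As $\Delta$ is diagonalisable, $I$ contains the $\Delta$-eigencomponents of each of its elements.

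For a box $s$, define operators $U_s$ and $B_s$ by
\begin{gather*}
U_sP_\lambda=u_{\lambda,s}P_{\lambda+s},\qquad B_sP_\lambda=\phi(s)v_{\lambda,s}P_{\lambda-s},
\end{gather*}
the right-hand side being zero if $s$ cannot be added or removed, respectively. Let $g\in I$ satisfy $\Delta g=eg$. Distinct boxes have distinct contents, so $U_sg$ is the component of $p_1g$ with eigenvalue $e+c(s)$, and $B_sg$ is the component of $Bg$ with eigenvalue $e-c(s)$. Therefore $U_s,B_s\in\mathcal R$. The product $U_sB_s$ is diagonal in the Jack basis, and its eigenvalue on $P_\lambda$ is non-zero exactly when $s$ is a corner of $\lambda$ and $s\notin Z$.

Let $\lambda\neq\mu$. If $|\lambda|\neq|\mu|$, then $E^1$ has different eigenvalues on $P_\lambda$ and $P_\mu$. Otherwise neither partition contains the other, so by \eqref{corners} there are a corner $s$ of $\lambda$ outside $\mu$ and a corner $t$ of $\mu$ outside $\lambda$. At most one of these two boxes lies in $Z$, and hence $U_sB_s$ or $U_tB_t$ has different eigenvalues on $P_\lambda$ and $P_\mu$.

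The diagonal operators in $\mathcal R$ thus separate partitions. As in the proof of Lemma~\ref{ReductionLemma}, it follows that $I=V_S$ for some $S$. Since $AI\subseteq I$, that lemma shows that $I$ is invariant.
\end{proof}

\appendix

\section{Proof of the relations \eqref{relE2}}\label{App}

These relations are used only in Theorem~\ref{OneOpThm}. The first is an identity between derivations, and both sides send $p_r$ to $2rp_r$.

For the second we use $[E^2,\partial_1]=0$, $[E^2,\partial_{r+1}]=-(r+1)\partial_r$ for $r\geq1$, and
\begin{align*}
E^2(T_N)&=(N-1)\sum_{m=0}^{N+1}p_{N+1-m}p_m+2p_0p_{N+1}-N(N+1)p_{N+1}\\
&=(N-1)T_{N+1}+2(p_0-1)p_{N+1}.
\end{align*}
This holds also for $N=-1$, when both sides vanish. The coefficient of $\partial_r\partial_q$ in $[E^2,D^k]$ is $p_{r+q+k-1}$ times
\begin{gather*}
(r+q+k-2)-(r+1)-(q+1)=k-4.
\end{gather*}
The coefficient of $\partial_r$ is
\begin{gather*}
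\left((r-1)(r+k-2)-r(r+1)+\frac{2(p_0-1)}\alpha\right)p_{r+k-1}+\big((r+k-3)-(r+1)\big)\alpha^{-1}T_{r+k-1}\\
\qquad=(k-4)\big((r-1)p_{r+k-1}+\alpha^{-1}T_{r+k-1}\big)+2\left(\frac{p_0-1}\alpha-1\right)p_{r+k-1}.
\end{gather*}
These are the coefficients of the right-hand side of the second relation in \eqref{relE2}.

\end{document}
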